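\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}

\begin{document}
\title{Infinite Families of Knots with Common Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A single $3$-manifold can be obtained by Dehn surgery on infinitely many knots in $S^3$. The first examples are due to Osoinach \cite{Os}, who fixed a knot $K$ and twisted it repeatedly along an annulus. Similar examples exist for every integer slope \cite{AJLO,LO}. More recently, Kegel and Piccirillo \cite{KP} found pairs of knots with four surgeries in common. They asked whether the two phenomena can be combined: is there an infinite family of knots with several common surgeries?

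We give obstructions to such families. We allow the slopes to depend on the knot and we ignore orientations, which only strengthens the results.

\begin{definition} A set of knots \emph{shares $N$ surgeries} if there are closed $3$-manifolds $Y_1,\dots,Y_N$ such that each knot in the set has $N$ distinct non-meridional slopes whose surgeries are homeomorphic to $Y_1,\dots,Y_N$. \end{definition}

\begin{theorem}\label{four} A set of hyperbolic knots of bounded volume that shares four surgeries is finite. \end{theorem}

For annulus twists, and for knots of small volume, two surgeries are enough. Recall that if $A\subset S^3$ is an annulus whose boundary misses $K$, then the $n$-th annulus twist of $K$ is its image under the surgery on $\partial A$ with coefficients $1/n$ and $-1/n$, measured in the framing given by $A$.

\begin{theorem}\label{two} \begin{enumerate}
\item If the link $K\cup\partial A$ is hyperbolic, then no infinite set of annulus twists of $K$ shares two surgeries.
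\item Let $V<2v_8=7.327\ldots$, where $v_8$ is the volume of the regular ideal octahedron. A set of hyperbolic knots of volume at most $V$ that shares two surgeries is finite.
\end{enumerate}\end{theorem}

Since annulus twists can share one surgery, the first statement is sharp. One might try to get around it by twisting along more curves. To describe such constructions, let $W$ be a compact orientable $3$-manifold with hyperbolic interior, bounded by tori $C,U_1,\dots,U_k$ with $k\ge1$. Let $\sigma^n=(\sigma^n_1,\dots,\sigma^n_k)$ be a sequence of slopes on the $U_i$. We always assume that for each $i$ the slopes $\sigma_i^n$ are pairwise distinct and converge to a point $\lambda_i$ of the projective line of $H_1(U_i;\R)$. We write $W(r)$ and $W(r,\sigma^n)$ for the fillings of $C$ and of the whole boundary.

\begin{definition} A slope $r$ on $C$ is \emph{persistent} if the manifolds $W(r,\sigma^n)$ are all homeomorphic. It is \emph{strongly persistent} if for each $n$ some homeomorphism of $W(r)$ takes every $\sigma^1_i$ to $\sigma^n_i$. \end{definition}

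In the examples of \cite{Os} and \cite{LO}, the meridian and the common slope are both strongly persistent, the homeomorphisms being twists along annuli. Our main result says that this mechanism never produces a second common surgery, however many curves are used.

\begin{theorem}\label{main} Suppose that $W(\mu,\sigma^n)\cong S^3$ for all $n$. Then $\mu$ is not one of three distinct strongly persistent slopes. If $k\le2$, then $\mu$ is not one of three distinct persistent slopes. \end{theorem}

These results fall short of a complete answer to the question of Kegel and Piccirillo. They say nothing about satellite knots or about families of unbounded volume. For bounded volume they leave open the possibility of two or three common surgeries, which would require $k\ge3$ and a persistent slope that is not strongly persistent.

In Section 2 we show that a persistent slope creates a disk or annulus in $W(r)$, and that the boundary slopes of these surfaces can be chosen independently of $r$. The argument is close to the analysis of cosmetic surgeries on links by Gordon \cite{Go} and by Rieck and Yamashita \cite{RY}. In Section 3 we prove Theorem \ref{four} using the intersection graphs of \cite{CGLS}. General annular fillings can be at distance $5$ \cite{GW}, and the agreement of boundary slopes lowers this to $2$. In Section 4 we prove Theorems \ref{two} and \ref{main}. The main tools there are Gabai's theorem on fillings that reduce the Thurston norm \cite{Ga2} and Scharlemann's theorem on reducible fillings \cite{Sch}. For other work on norm-reducing fillings see \cite{Se,La,BT}.

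\section{Persistent Slopes}

We first explain how persistent slopes arise.

\begin{proposition}\label{limit} Suppose that an infinite set of hyperbolic knots of volume at most $V$ shares $N$ surgeries. Then there are $W$ and $\sigma^n$ as above, with $\mathrm{vol}(W)\le V$, having $N+1$ distinct persistent slopes. One of these, $\mu$, satisfies $W(\mu,\sigma^n)\cong S^3$. \end{proposition}
\begin{proof} By the theorem of J{\o}rgensen and Thurston \cite[Chapter 5]{Th}, a sequence of the knot exteriors is obtained by filling the tori $U_i$ of a single hyperbolic manifold $W$ along slopes tending to infinity, and $\mathrm{vol}(W)\le V$. Pass to a subsequence so that these slopes are distinct and converge projectively.

Let $r_n$ be the slope on $C$ that gives the meridian of the $n$-th knot, or its $j$-th common surgery. If $r_n$ took infinitely many values, then the manifolds $W(r_n,\sigma^n)$ would include hyperbolic manifolds with arbitrarily short geodesics. But they are all homeomorphic. So each of the $N+1$ slopes is constant on a subsequence. \end{proof}

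Now let $X$ be any compact orientable $3$-manifold bounded by tori $U_i$, with slopes $\sigma_i^n\to\lambda_i$ as above. When $X$ is irreducible with incompressible boundary, we fix a fibration on each Seifert piece of its JSJ decomposition. The two fibers along a JSJ torus between Seifert pieces are then different slopes.

\begin{definition} A boundary torus $U_i$ is \emph{resonant} if it lies in a Seifert piece whose fiber slope is $\lambda_i$. \end{definition}

If $U_i$ lies in a Seifert piece, write $\sigma_i^n=a_i^n s+b_i^n f$, where $f$ is the fiber, $s$ is a section, and $a_i^n>0$ for large $n$. In the resonant case $|b_i^n/a_i^n|\to\infty$. Otherwise $b_i^n/a_i^n$ is bounded and $a_i^n\to\infty$.

We use two standard consequences of the classification of Seifert manifolds and of their incompressible tori (see \cite{Ja}).
\begin{itemize}
\item[(F1)] A closed oriented $3$-manifold has finitely many Seifert fibrations up to isomorphism, apart from fibrations over $S^2$ with at most two singular fibers. For the latter, $|H_1|=a_1a_2|e|$ whenever the Euler number $e$ is nonzero. In particular, $|e|$ is bounded over all fibrations of a fixed manifold.
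\item[(F2)] A closed orientable irreducible $3$-manifold contains, up to homeomorphism, finitely many systems of a given number of disjoint incompressible tori.
\end{itemize}

\begin{proposition}\label{common} Suppose that the manifolds $X(\sigma^n)$ are all homeomorphic. Then each prime summand of $X$ with nonempty boundary is one of the following:
\begin{enumerate}
\item A solid torus, bounded by $U_i$, with meridian $\lambda_i$.
\item A product $T^2\times I$, bounded by $U_i\cup U_j$, in which $\lambda_i$ corresponds to $\lambda_j$.
\item A manifold with a Seifert piece containing two resonant tori.
\end{enumerate}\end{proposition}
\begin{proof} The fillings of a summand are connected summands of a fixed manifold, so they have finitely many homeomorphism types. We may therefore assume that $X$ is prime, and we pass to subsequences without comment.

If $X$ is a solid torus or a product, then its fillings are lens spaces of a fixed order. So the distance from $\sigma_i^n$ to the meridian, or to $\sigma_j^n$, is bounded. This gives (1) or (2).

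Otherwise $X$ has incompressible boundary and is not $T^2\times I$. We assume that each Seifert piece has at most one resonant torus, and obtain a contradiction by induction on the number of JSJ pieces.

\emph{Case 1: there is one piece.} If it is hyperbolic, its fillings have arbitrarily short geodesics. If it is Seifert with a resonant torus, the Euler numbers of its fillings are unbounded, contrary to (F1). If it is Seifert with no resonant torus, then every $a_i^n$ tends to infinity. By (F1) the fillings fiber over $S^2$ with at most two singular fibers, so $X$ is a solid torus or a product.

\emph{Case 2: some piece $S$ fills to a solid torus for infinitely many $n$.} Then $S$ is Seifert and has exactly one JSJ torus $T$ in its boundary. Its filling has at most one singular fiber. Since $S$ is not itself a solid torus or a product, some $U_i\subset S$ has $a_i^n=1$. This torus is resonant, and it is the only resonant torus of $S$. Hence the sum of the $b_i^n/a_i^n$ over the filled tori of $S$ tends to infinity in absolute value.

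It follows that the meridians of the resulting solid tori converge to the fiber of $S$ without being equal to it. Delete $S$ from $X$, and use these meridians as the filling slopes on $T$. The filled manifolds do not change. The torus $T$ is not resonant in the adjacent piece, so the inductive hypothesis applies.

\emph{Case 3: there are JSJ tori, and no piece fills to a solid torus.} For large $n$, the manifold $X(\sigma^n)$ is irreducible and the JSJ tori of $X$ are incompressible in it. By (F2) we may choose homeomorphisms $h_n:X(\sigma^1)\to X(\sigma^n)$ that preserve each of these tori, its two sides, and each filled piece. In particular the type of each filled piece is independent of $n$. Therefore no $U_i$ lies in a hyperbolic piece and every $a_i^n$ is bounded, so every $U_i$ is resonant. We may assume that the $a_i^n$ are constant.

Call a piece \emph{thin} if it fills to $T^2\times I$. The $h_n$ preserve the fiber slopes of each Seifert piece that is not thin. On the boundary of a hyperbolic piece they induce finitely many maps on homology, since the piece has finite mapping class group.

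A thin piece is the product of a pair of pants and a circle, with one boundary torus filled. The resulting identification of its two other tori is a fixed isomorphism composed with
\[ v\mapsto v+e^n\langle f,v\rangle f,\qquad |e^n|\to\infty, \]
where $f$ is its fiber. Consider a maximal chain of thin pieces, with fibers $f_1,\dots,f_m$. If the chain closes up, then $X(\sigma^n)$ is a torus bundle. The trace of its monodromy is asymptotic to a nonzero multiple of $e_1^n\cdots e_m^n$, because consecutive fibers differ. This is impossible.

If the chain does not close up, choose slopes $\phi\ne f_1$ and $\psi\ne f_m$ on its two ends, taking the fiber of the adjacent piece whenever that piece is Seifert. These slopes have finitely many images under the $h_n^{-1}$, so their distance through the filled chain is bounded. But that distance is asymptotic to
\[ |e_1^n\cdots e_m^n|\,\Delta(\phi,f_1)\Delta(f_1,f_2)\cdots\Delta(f_m,\psi). \]
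We conclude that there are no thin pieces.

Finally, let $S$ be a piece containing some $U_i$. On each JSJ torus of $S$ the $h_n$ induce finitely many maps on homology: either the other side is hyperbolic, or they preserve two distinct fiber slopes. Assume that these maps are constant, and fill the JSJ tori of $S$ along fixed non-fiber slopes. We obtain homeomorphic closed Seifert manifolds. Their Euler numbers are unbounded because $S$ has exactly one resonant torus, and this contradicts (F1). \end{proof}

Strong persistence gives the same conclusion at every boundary torus.

\begin{proposition}\label{strong} Suppose that for each $n$ a homeomorphism of $X$ takes $\sigma^1$ to $\sigma^n$. Then every $U_i$ lies in a summand of type (1) or (2), or is one of at least two resonant tori in a Seifert piece of a summand. \end{proposition}
\begin{proof} By uniqueness of the prime decomposition relative to the boundary, we may assume that $X$ is prime. By Proposition \ref{common} we may assume that it is not a solid torus or a product. After passing to a subsequence and composing with a fixed homeomorphism, the given homeomorphisms preserve each JSJ torus and each piece.

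The piece $S$ containing $U_i$ has infinite mapping class group, so it is Seifert. Its fiber slope is preserved, so $a_j^n$ is constant for every $U_j\subset S$. All these tori are therefore resonant. If $U_i$ were the only one, then the last paragraph of the preceding proof would contradict (F1). \end{proof}

We now compare different fillings of $C$. Throughout, $\langle\ ,\ \rangle$ denotes the intersection form of the boundary. It vanishes on the kernel of $H_1(\partial W)\to H_1(W)$.

\begin{definition} Fix a slope $\ell_i$ on each $U_i$. A properly embedded surface in $W(r)$ is \emph{admissible} if it is a disk with boundary $\ell_i$, or an annulus with boundary $\ell_i\cup\ell_j$ for some $i\ne j$. \end{definition}

\begin{proposition}\label{admissible} Let $R$ be a finite set of persistent slopes. The $\ell_i$ can be chosen so that $W(r)$ contains an admissible surface for every $r\in R$. Moreover, if $r$ is strongly persistent or $k\le2$, then every $U_i$ meets an admissible surface in $W(r)$. \end{proposition}
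\begin{proof} When $\lambda_i$ is rational, put $\ell_i=\lambda_i$. A solid torus summand then contains an admissible disk, and two resonant tori in one piece are joined by an admissible vertical annulus. A product summand with rational limits also contains an admissible annulus. It remains to treat product summands with irrational limits.

Suppose that $W(r)$ and $W(s)$ have such summands, where $r\ne s$, and that both contain $U_i$. Let $g:H_1(U_i)\to H_1(U_j)$ and $g':H_1(U_i)\to H_1(U_{j'})$ be their product identifications. There are linear functions $a,b$ such that the classes
\[ a(v)r+v-gv,\qquad b(w)s+w-g'w \]
vanish in $H_1(W)$ for all $v,w\in H_1(U_i)$. These classes must pair to zero. If $j\ne j'$, this says that
\[ a(v)b(w)\langle r,s\rangle+\langle v,w\rangle=0, \]
which is impossible because the first term is a bilinear form of rank at most one. So $j=j'$. Put $G=g^{-1}g'\in SL_2(\Z)$. Since $g$ reverses the intersection form, we get
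\[ a(v)b(w)\langle r,s\rangle+\langle v,(1-G)w\rangle=0. \]
Thus $\det(1-G)=0$, and $G$ is unipotent. It fixes the irrational line $\lambda_i$, so it is the identity.

The tori occurring in these summands therefore fall into disjoint pairs, each with a single product identification. On each pair choose corresponding rational slopes. Choose any remaining $\ell_i$ arbitrarily.

The assertions now follow from Propositions \ref{common} and \ref{strong}. For the case $k\le2$, note that Proposition \ref{common} makes every summand with one boundary torus a solid torus, and gives an admissible annulus in a summand with two. \end{proof}

\section{Distance}

In this section we prove Theorem \ref{four}.

\begin{proposition}\label{distance} If $W(r)$ and $W(s)$ contain admissible surfaces for the same slopes $\ell_i$, then $\Delta(r,s)\le2$. \end{proposition}
\begin{proof} Choose admissible surfaces $\widehat P\subset W(r)$ and $\widehat Q\subset W(s)$ that meet the filling solid tori in the least possible numbers $p$ and $q$ of meridian disks. Both numbers are positive because $W$ is hyperbolic. Let $P$ and $Q$ be the parts of these surfaces in $W$.

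A compression of $P$ would produce an admissible disk or annulus with fewer punctures. So $P$ is incompressible, and hence also boundary-incompressible along the torus $C$. The same holds for $Q$. Isotope the two surfaces so that their boundaries are disjoint on the $U_i$ and meet minimally on $C$, and remove the trivial circles of intersection.

The arcs of $P\cap Q$ give graphs $G_P\subset\widehat P$ and $G_Q\subset\widehat Q$, whose vertices are the meridian disks. Each graph has $\Delta(r,s)pq/2$ edges and no trivial loops. An edge endpoint is labeled by the corresponding vertex of the other graph. An edge is \emph{positive} if it joins vertices of the same sign. By the parity rule \cite{CGLS}, each edge is positive in exactly one graph. In particular, a positive edge has two distinct labels, which are vertices of opposite signs.

Recall that a Scharlemann cycle in $G_Q$ bounds a disk face whose edges are positive and whose corners all lie on one annulus of $C\setminus\partial P$. No such cycle exists. Otherwise, tube $\widehat P$ along that annulus and compress along the face. The tubing respects orientations by the parity rule, and the boundary of the face is nonseparating because it always crosses the tube in the same direction. The result is an admissible surface with $p-2$ punctures.

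Fix a label $x$, and consider the subgraph of $G_Q$ consisting of all $q$ vertices and the $E_x$ positive edges with a label $x$. Hayashi and Motegi \cite[Proposition 5.1]{HM} showed that any disk face of this subgraph contains a Scharlemann cycle. So it has no disk faces, and
\[ q-E_x\ \ge\ \chi(\widehat Q)\ \ge\ 0. \]
Summing over the $p$ labels counts each positive edge twice. Thus $G_Q$ has at most $pq/2$ positive edges, and by symmetry so does $G_P$. Therefore $\Delta(r,s)pq/2\le pq$. \end{proof}

\begin{proof}[Proof of Theorem \ref{four}] If the set were infinite, Proposition \ref{limit} would give five persistent slopes. By Propositions \ref{admissible} and \ref{distance}, any two of them would be at distance $1$ or $2$. They would then have distinct reductions in the projective line over $\F_3$, which has only four points. \end{proof}

\section{Uniqueness}

In this section we prove Theorem \ref{main} by contradiction. Using Proposition \ref{admissible}, we may assume that there are three distinct slopes, one of which is $\mu$, such that in each of the three fillings every $U_i$ meets an admissible surface. From now on homology has rational coefficients.

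Since $W$ is the exterior of a link in $S^3$, the boundary map identifies $H_2(W,\partial W)$ with the kernel $L$ of $H_1(\partial W)\to H_1(W)$. Let $\Lambda\subset H_1(\partial W)$ be the $k$-dimensional space spanned by the $\ell_i$. For each of the three slopes $r$, let
\[ N_r\subset L\cap(\Q r\oplus\Lambda) \]
be spanned by the classes of the punctured admissible surfaces. These surfaces meet all $k$ of the tori $U_i$, and each meets at most two, so $\dim N_r\ge k/2$.

A class $z\in L\cap\Lambda$ has zero boundary on $C$, so it determines a class in every filling $W(r)$. Let $x_r(z)$ be the Thurston norm of that class, and let $x(z)$ be its norm in $W$. Then $x_r(z)\le x(z)$, and $x(z)>0$ for $z\neq0$ because $W$ is hyperbolic. We use the following theorem of Gabai \cite[Corollary 2.4]{Ga2}, which applies because $W$ is irreducible and atoroidal.
\begin{itemize}
\item[(G)] For each such class $z$, we have $x_r(z)=x(z)$ for all but at most one slope $r$.
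\end{itemize}

\begin{proposition}\label{count} We must have $k=2$ and $\Lambda\subset L$. The three slopes can be named $\mu,\beta,\gamma$ so that each $N_r$ is spanned by the class of one annulus, $\Lambda=N_\mu\oplus N_\beta$, and $\gamma\in L$. The annulus in $W(\gamma)$ has nonzero algebraic intersection with the core of the filling. \end{proposition}
\begin{proof} The intersection form vanishes on both $L$ and $\Lambda$. Hence $N_r$ and $N_s$ cannot both contain a class with nonzero boundary on $C$ when $r\ne s$. So we may name the slopes $\alpha,\beta,\gamma$ with $N_\alpha,N_\beta\subset\Lambda$.

The norm $x_r$ vanishes on $N_r\cap\Lambda$. By (G) we have $N_\alpha\cap N_\beta=0$. Each of these spaces therefore has dimension exactly $k/2$, and
\[ \Lambda=N_\alpha\oplus N_\beta\subset L. \]

We claim that $N_\gamma\cap\Lambda=0$. Suppose that it contains $z=u+v\ne0$, with $u\in N_\alpha$ and $v\in N_\beta$, and put $c=x(z)>0$. Since $x_\gamma(z)=0$, it follows from (G) that
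\[ x_\alpha(v)=x_\alpha(z)=c,\qquad x_\beta(u)=x_\beta(z)=c. \]
Since $x_\alpha(u)=0$, it also follows that $x(u)=c$. Now consider $z'=2u+v=z+u$. We have
\[ x_\alpha(z')=c,\qquad x_\gamma(z')=x_\gamma(u)\le c,\qquad x(z')\ge x_\beta(z')=2c. \]
Two different fillings reduce the norm of $z'$, contrary to (G). This proves the claim.

Consequently $k/2\le\dim N_\gamma\le1$. Since $k$ is even and positive, $k=2$ and all three spaces are one-dimensional. Each is spanned by an annulus, because both $U_1$ and $U_2$ meet admissible surfaces.

The generator of $N_\gamma$ has nonzero boundary on $C$. Subtracting an element of $\Lambda$ shows that $\gamma\in L$. The meridian $\mu$ is nonzero in $H_1(W)$, so it is $\alpha$ or $\beta$, and we may take it to be $\alpha$. \end{proof}

To exclude the remaining case we turn the annuli into spheres. We use the following results.
\begin{itemize}
\item[(R)] If $J\subset S^3$ is a nontrivial knot, then its $0$-surgery $S^3_0(J)$ is irreducible \cite[Corollary 8.3]{Ga3}.
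\item[(S)] Let $E$ be an irreducible orientable $3$-manifold whose boundary is an incompressible torus. If one filling of $E$ contains a nonseparating sphere and a different filling is reducible, then $E$ is cabled and the second slope is that of the cabling annulus \cite[Theorem 6.1]{Sch}.
\end{itemize}

\begin{proposition}\label{spheres} The situation described in Proposition \ref{count} does not occur. \end{proposition}
\begin{proof} Let $J_1,J_2\subset W(\mu,\sigma^1)=S^3$ be the cores of the fillings of $U_1,U_2$. Since $\ell_i\in L$, the slope $\ell_i$ is the Seifert longitude of $J_i$. The admissible annulus in $W(\mu)$ then shows that $J_1$ and $J_2$ are $0$-framed parallel copies of one knot $J$. If $J$ were trivial, there would be two admissible disks and $N_\mu$ would be two-dimensional. So $J$ is nontrivial.

Let $W^+$ be obtained from $W$ by filling $U_1$ and $U_2$ along $\ell_1$ and $\ell_2$. A handleslide gives
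\[ W^+(\mu)\cong S^3_0(J)\,\#\,(S^1\times S^2). \]
For a closed manifold $Y$, let $\Sigma(Y)\subset H_2(Y)$ be spanned by the embedded spheres. An innermost circle argument shows that $\Sigma(Y\#Y')=\Sigma(Y)\oplus\Sigma(Y')$. By (R), the space $\Sigma(W^+(\mu))$ is one-dimensional.

Write $W^+=E\,\#\,Z$, where $E$ is irreducible with boundary $C$ and $Z$ is closed. Then $W^+(r)=E(r)\,\#\,Z$ for every $r$, and so $\dim\Sigma(Z)\le1$. Each of our three annuli caps off to a sphere $S_r\subset W^+(r)$.

The sphere $S_\gamma$ has nonzero algebraic intersection with the core of the $\gamma$-filling. That core lies in the summand $E(\gamma)$. Hence $E(\gamma)$ contains a nonseparating sphere.

The classes of $S_\mu$ and $S_\beta$ come from $H_2(W^+)=H_2(E)\oplus H_2(Z)$, which injects into the second homology of every filling. They are linearly independent, because $N_\mu\ne N_\beta$ makes their intersection numbers with the cores of the $\ell_i$-fillings independent. So they do not both lie in $\Sigma(Z)$. It follows that $E(r)$ contains a nonseparating sphere for some $r\in\{\mu,\beta\}$.

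The slope $\gamma$ is null-homologous in $E$ and $r\neq\gamma$, so $b_1(E)=b_1(E(r))+1\ge2$. In particular $E$ is not a solid torus, and its boundary is incompressible. Applying (S) in both directions, we find essential annuli in $E$ with boundary slopes $r$ and $\gamma$. An irreducible orientable manifold bounded by a single incompressible torus has essential annuli of two different slopes only if it is the twisted $I$-bundle over the Klein bottle. That manifold has $b_1=1$, a contradiction. \end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{two}] For (1), let $W$ be the exterior of $K\cup\partial A$, so that $k=2$, and let the $\sigma^n$ be the twisting slopes. Suppose that infinitely many annulus twists share two surgeries. As in the proof of Proposition \ref{limit}, a subsequence has three persistent slopes, one of which is the meridian. This contradicts Theorem \ref{main}.

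For (2), suppose that the set is infinite. Proposition \ref{limit} gives a manifold $W$ of volume less than $2v_8$ with three persistent slopes, one of which yields $S^3$. Yoshida \cite{Yo} proved that an orientable hyperbolic $3$-manifold with four cusps has volume at least $2v_8$. The same bound holds with more cusps, since hyperbolic Dehn filling decreases volume. Therefore $k\le2$, and Theorem \ref{main} again gives a contradiction. \end{proof}

\begin{thebibliography}{99}
\bibitem{AJLO} Abe, T., Jong, I. D., Luecke, J. and Osoinach, J. Infinitely many knots admitting the same integer surgery and a 4-dimensional extension. arXiv:1409.4851.
\bibitem{BT} Baker, K. and Taylor, S. Dehn filling and the Thurston norm. arXiv:1608.02443.
\bibitem{CGLS} Culler, M., Gordon, C., Luecke, J. and Shalen, P. Dehn surgery on knots. Annals of Mathematics, 1987, 125: 237-300.
\bibitem{Ga2} Gabai, D. Foliations and the topology of 3-manifolds II. Journal of Differential Geometry, 1987, 26: 461-478.
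\bibitem{Ga3} Gabai, D. Foliations and the topology of 3-manifolds III. Journal of Differential Geometry, 1987, 26: 479-536.
\bibitem{Go} Gordon, C. Links and their complements. Contemporary Mathematics, 2002, 314: 71-82.
\bibitem{GW} Gordon, C. and Wu, Y.-Q. Annular Dehn fillings. Commentarii Mathematici Helvetici, 2000, 75: 430-456.
\bibitem{HM} Hayashi, C. and Motegi, K. Only single twist on unknots can produce composite knots. Transactions of the AMS, 1997, 349: 4465-4479.
\bibitem{Ja} Jaco, W. Lectures on three-manifold topology. CBMS Regional Conference Series 43, 1980.
\bibitem{KP} Kegel, M. and Piccirillo, L. Knots that share four surgeries. arXiv:2505.13168.
\bibitem{La} Lackenby, M. Surfaces, surgery and unknotting operations. Mathematische Annalen, 1997, 308: 615-632.
\bibitem{LO} Luecke, J. and Osoinach, J. Infinitely many knots admitting the same integer surgery. arXiv:1407.1529.
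\bibitem{Os} Osoinach, J. Manifolds obtained by surgery on an infinite number of knots in $S^3$. Topology, 2006, 45: 725-733.
\bibitem{RY} Rieck, Y. and Yamashita, Y. Cosmetic surgery and the link volume of hyperbolic 3-manifolds. Algebraic \& Geometric Topology, 2016, 16: 3445-3521.
\bibitem{Sch} Scharlemann, M. Producing reducible 3-manifolds by surgery on a knot. Topology, 1990, 29: 481-500.
\bibitem{Se} Sela, Z. Dehn fillings that reduce Thurston norm. Israel Journal of Mathematics, 1990, 69: 371-378.
\bibitem{Th} Thurston, W. The geometry and topology of three-manifolds. Princeton lecture notes, 1979.
\bibitem{Yo} Yoshida, K. The minimal volume orientable hyperbolic 3-manifold with 4 cusps. Pacific Journal of Mathematics, 2013, 266: 457-476.
\end{thebibliography}
\end{document}
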